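\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hyp}{\mathbb{H}^3}
\newcommand{\sinf}{\mathbb{S}^2_\infty}
\newcommand{\isom}{\mathrm{PSL}_2\mathbb{C}}
\newcommand{\defm}{\mathcal{H}(M)}
\newcommand{\orth}{\mathit{Orth}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Ortholength coordinates for arbitrary ideal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

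\begin{abstract}
Dowty's ortholength invariant of an incomplete hyperbolic structure on a one-cusped hyperbolic $3$-manifold records the complex distances along the edges of an ideal triangulation. He proved that it determines hyperbolic Dehn fillings and gives local coordinates on Dehn surgery space, provided its value avoids an exceptional subvariety. We show that, for every ideal triangulation and with no excluded values, the invariant determines each hyperbolic Dehn filling, is birational on the canonical component, and is locally injective on that component at every hyperbolic structure. It is also a local embedding at every infinitesimally rigid structure, and so at every cone-manifold with cone angle at most $2\pi$. At an arbitrary structure it determines the holonomy and is a local embedding, provided that no essential edge has parameter $\pm1$.
\end{abstract}

\maketitle

\section{Introduction}

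Let $M$ be an oriented one-cusped hyperbolic $3$-manifold of finite volume, and let $\defm$ be Thurston's space of incomplete hyperbolic structures on $M$ with Dehn surgery type singularities \cite{Th}. Given a topological ideal triangulation $K$ of $M$ with edges $e_1,\dots,e_n$, Dowty \cite{Dow} attached to each such structure its \emph{ortholength invariant} $p=(p_1,\dots,p_n)$. Here $p_i$ is the hyperbolic cosine of the complex distance, measured along $e_i$, between the singular set and itself. The invariant extends to a rational map $\orth_K$ from the $\isom$-character variety $X(M)$ to a variety $\mathcal P(K)\subseteq\C^n$, which is cut out by one Gram determinant for each tetrahedron.

Dowty's main theorem \cite[Theorem 18]{Dow} has two parts: $p$ determines a hyperbolic Dehn filling, and $\orth_K$ gives local coordinates on $\defm$. Both are proved when $p\notin\mathcal S\cup\mathcal T$. The set $\mathcal T$ consists of the points with some $p_i=\pm1$, and $\mathcal S$ of those at which at least two faces have zero Gram determinant. This is a real restriction. If $K$ has an \emph{inessential} edge, one which is homotopic into the cusp, then every structure is excluded. Even when all edges are essential, Dehn fillings can be excluded (see Section \ref{S:Eg}).

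In this paper $K$ is an arbitrary ideal triangulation. We prove the following.
\begin{itemize}
\item The invariant of a hyperbolic Dehn filling is shared by no other character. Thus the first part of Dowty's theorem needs no hypothesis (Theorem \ref{T:global}).
\item $\orth_K$ is a local embedding at every infinitesimally rigid structure, again with no excluded values (Theorem \ref{T:local}). This covers all Dehn fillings, all cone-manifolds with cone angle at most $2\pi$, and all structures with tube radius at least $\operatorname{arctanh}(1/\sqrt3)$.
\item At any structure in $\defm$, both conclusions hold if $p_i\neq\pm1$ for the essential edges. So $\mathcal S$ never has to be excluded (Theorems \ref{T:global} and \ref{T:local}).
\item On the canonical component of $X(M)$, the map $\orth_K$ is birational onto its image and is locally injective at every hyperbolic structure (Corollary \ref{C:canonical}).
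\end{itemize}
Corollary \ref{C:canonical} also confirms the expectation, stated before \cite[Lemma 19]{Dow}, that Dowty's hypothesis holds somewhere whenever all edges are essential. Two limits should be noted. Away from $\mathcal S\cup\mathcal T$, Dowty shows that the local image is open in $\mathcal P(K)$, and we show by example that this can fail on $\mathcal S$. Also, we do not decide whether the condition in the third item can be dropped (see Section \ref{S:Conc}).

The proof in \cite{Dow} reconstructs the holonomy one tetrahedron at a time, and this breaks down at degenerate faces. We use two global arguments instead. The first computes a cup product on the boundary of the most degenerate part of $K$. It is then combined with volume rigidity, in the way that Dunfield \cite{Dun} used volume rigidity to study the restriction of characters to the cusp. The second argument shows that degenerate faces cannot cut $M$ into small pieces. It splits the fundamental cycle into parts and closes each part up, an idea which recalls Fogelsanger's proof of generic rigidity for triangulated manifolds \cite{Fog} (see also \cite{CJT}), although our configurations are not generic. By way of comparison, Thurston's gluing equations have no solution at all when an edge is inessential \cite{ST}. Gram matrices of edge lengths also appear in the torsion formulas of Wong and Yang \cite{WY}.

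Section \ref{S:Lines} treats configurations of lines and their first order deformations. In Section \ref{S:Inv} we recall the invariant and show that it controls the volume and the Dehn surgery coefficient. The main theorems are proved in Section \ref{S:Param}. Section \ref{S:Eg} gives examples and Section \ref{S:Conc} describes what remains open.

\section{Configurations of lines and their deformations}
\label{S:Lines}

We use Fenchel's description of lines \cite{Fen}, as presented in \cite[\S2]{Dow}. Let $V$ be the space of traceless complex $2\times2$ matrices, with the non-degenerate form $\ip uv=-\frac12\tr(uv)$. Conjugation identifies $\isom$ with $\mathrm{SO}(V)$, and $\mathrm O(V)=\mathrm{SO}(V)\times\{\pm1\}$. A \emph{unit vector}, meaning one with $\ip vv=1$, is the same thing as an oriented line in $\hyp$. We write $v^-,v^+\in\sinf$ for its endpoints, and $-v$ is the reversed line. The product of two unit vectors is $\cosh$ of their complex distance, so it vanishes when the lines meet at right angles. Null directions in $V$ correspond to points of $\sinf$, and those orthogonal to $v$ correspond to $v^\pm$.

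A \emph{configuration} is a non-empty finite family $(v_a)$ of unit vectors. Its \emph{rank} is the rank of its Gram matrix $(\ip{v_a}{v_b})$. Most of the next lemma is contained in \cite[Theorem 7 and Lemma 10]{Dow}.

\begin{lemma}
\label{L:rank}
Let $(v_a)$ be a configuration with span $U$.
\begin{enumerate}
\item The rank is $3$ if and only if $U=V$.
\item If the rank is $2$ then $U$ is a non-degenerate plane, and the lines have a unique common perpendicular. If moreover $\ip{v_a}{v_b}=\pm1$ then $v_a=\pm v_b$.
\item If the rank is $1$ then $U$ is a line or a degenerate plane, and all products $\ip{v_a}{v_b}$ are $\pm1$. The lines have a common endpoint, which is unique unless they all coincide.
\item If the rank is at least $2$ and $(v'_a)$ has the same Gram matrix, then $v'_a=gv_a$ for some $g\in\mathrm O(V)$. If the rank is $3$ then $g$ is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
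The rank equals $\dim U-\dim(U\cap U^\perp)$, which gives the descriptions of $U$. If $U$ is a plane then $U^\perp$ gives the common perpendicular or the common endpoint. Two independent unit vectors in a non-degenerate plane have non-zero Gram determinant $1-\ip{v_a}{v_b}^2$. In (4) both spans are non-degenerate, so the linear relations in either family form the kernel of the Gram matrix. Hence $v_a\mapsto v'_a$ defines an isometry between the spans, and this extends to $V$.
\end{proof}

Fix a cross product on $V$, so that each skew endomorphism of $V$ has the form $u\mapsto x\times u$ for a unique $x\in V$. A first order deformation of a unit vector $v_a$ is a vector $\dot v_a$ orthogonal to it. We record it by the affine line
\[
L_a=\{x\in V\mid x\times v_a=\dot v_a\},
\]
which is parallel to $v_a$.

\begin{lemma}
\label{L:flex}
Suppose that a configuration is deformed so that $\ip{\dot v_a}{v_b}+\ip{v_a}{\dot v_b}=0$ for all $a,b$.
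\begin{enumerate}
\item If the rank is $3$ then the lines $L_a$ have exactly one common point.
\item If the rank is $1$, let $t_{ba}\colon L_a\to L_b$ send $x$ to the unique $y\in L_b$ with $\ip{y-x}{v_a}=0$. Then $t_{cb}t_{ba}=t_{ca}$, and $t_{ba}(x+zv_a)=t_{ba}(x)+z\ip{v_a}{v_b}v_b$ for $z\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a basis from the $v_a$. The linear map taking each basis vector $v_a$ to $\dot v_a$ is skew, so it is given by a unique $x$. For any other index $b$, the vector $\dot v_b-x\times v_b$ is orthogonal to the basis and hence zero.

(2) The last formula holds because $\ip{v_a}{v_b}^2=1$. If the $v_a$ are all proportional then the $t_{ba}$ are projections along one fixed plane, so they compose as stated. Otherwise the $v_a$ span a degenerate plane $U$. For points $x_a\in L_a$ the hypothesis reads $\det(x_a-x_b,v_a,v_b)=0$. So $x_a-x_b\in U$ whenever $v_a$ and $v_b$ are independent, and then for all $a,b$ by passing through a third index. Thus the $L_a$ lie in one translate of $U$, and each $t_{ba}$ is the projection along $U\cap v_a^\perp=U^\perp$.
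\end{proof}

\section{The ortholength invariant, volume and surgery coefficients}
\label{S:Inv}

Let $\Gamma=\pi_1M$ and let $\wt K$ be the lift of $K$ to the universal cover $\wt M$. Each ideal vertex $a$ of $\wt K$ has a stabiliser $P_a\cong\Z^2$, and $P_a\cap P_b=1$ when $a\ne b$. We identify one $P_a$ with the fundamental group of a cusp torus $T$. A cell of $\wt K$ may have several corners at the same vertex. An edge of $K$ is essential exactly when its lifts join distinct vertices.

Call $\rho\colon\Gamma\to\isom$ \emph{admissible} if $\rho(\pi_1T)$ fixes exactly two points of $\sinf$. There is then a family of unit vectors $v_a$ with $v_{\gamma a}=\rho(\gamma)v_a$, unique up to one overall sign. The ortholength invariant is
\[
\orth_K(\rho)=(p_1,\dots,p_n),\qquad p_i=\ip{v_a}{v_b},
\]
where $a$ and $b$ are the ends of a lift of $e_i$. This defines a regular map on the Zariski open set of admissible characters \cite[\S3]{Dow}. The corners of a cell of $\wt K$ carry a configuration whose Gram matrix is read off from $p$. Its rank is the \emph{rank} of that cell, and of the cell of $K$ below it.

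We first consider volume. For an oriented tetrahedron $\Delta$ of $\wt K$, let $\vol(v^\pm\Delta)$ be the signed volume of the ideal tetrahedron spanned by the points $v_a^\pm$ at its corners. This is zero if two of the points coincide. By Francaviglia \cite{Fra}, the signed volume $\vol(\rho)$ can be computed by straightening any ideal triangulation, using any equivariant choice of ideal points. Therefore
\begin{equation}
\label{E:vol}
\vol(\rho)=\sum_\Delta\vol(v^+\Delta)=\sum_\Delta\vol(v^-\Delta),
\end{equation}
where the sums have one term for each tetrahedron of $K$.

\begin{prop}
\label{P:vol}
Admissible representations with the same ortholength invariant have the same volume.
\end{prop}

\begin{proof}
Put $\nu(\Delta)=\vol(v^+\Delta)+\vol(v^-\Delta)$. For an oriented face $F$ of rank $1$, whose lines have common endpoint $\zeta$, put
\[
\beta(F)=\vol(\zeta,v^+F)+\vol(\zeta,v^-F).
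\]
If $\zeta$ is not unique then both choices give $0$. For a tetrahedron of rank $1$, coning from a common endpoint gives $\nu(\Delta)=\sum_{F\subset\partial\Delta}\beta(F)$. Each face of $K$ occurs twice, with opposite orientations, so \eqref{E:vol} yields
\[
2\vol(\rho)=\sum_{\operatorname{rank}\Delta\geq2}\Big(\nu(\Delta)-\sum_{F\subset\partial\Delta,\ \operatorname{rank}F=1}\beta(F)\Big).
\]
Each bracket is an $\mathrm O(V)$-invariant function of the configuration of $\Delta$, since $-1$ only exchanges $v^+$ and $v^-$. By Lemma \ref{L:rank}(4) it depends only on $p$.
\end{proof}

Now let $M_0\in\defm$ have developing map $\dev\colon\wt M\to\hyp$ and holonomy $\rho$. By the definition of a Dehn surgery type singularity, $\rho$ is admissible and the end of $M$ has a neighbourhood $N\cong T\times(0,3\varepsilon]$ of the following kind. The map $\dev$ sends the component $\wt N_a$ of the preimage of $N$ at $a$, as a covering, onto the set of points whose distance $s$ from the line $v_a$ lies in $(0,3\varepsilon]$. The function $s$ is the second coordinate on $N$.

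An admissible representation has a complex length homomorphism $\lambda\colon\pi_1T\to\C/2\pi i\Z$. For $M_0$ this lifts to a real linear isomorphism $\lambda\colon H_1(T;\R)\to\C$. The \emph{Dehn surgery coefficient} $c=\lambda^{-1}(2\pi i)$ is defined up to sign, and it spans the kernel of $\re\lambda$. As in \cite{Dow}, we call $M_0$ a \emph{Dehn filling} if its completion is a closed hyperbolic manifold $\overline M$. Then $c$ is the class of the filling curve $\mu$, and $\overline M\setminus M$ is a simple closed geodesic.

An infinitesimal deformation of $\rho$ is a cocycle $\xi\colon\Gamma\to V$, where the derivative of $\rho(\gamma)u$ is $\xi(\gamma)\times\rho(\gamma)u$. It induces derivatives $\dot v_a$, $\dot p$ and $\dot\lambda$. It also defines an affine action $\gamma\cdot x=\rho(\gamma)x+\xi(\gamma)$ on $V$, which has a fixed point exactly when $\xi$ is a coboundary. Differentiating $v_{\gamma a}=\rho(\gamma)v_a$ gives $\gamma\cdot L_a=L_{\gamma a}$. An element $\gamma\in P_a$ translates $L_a$ by $\pm i\dot\lambda(\gamma)v_a$, the sign being a matter of convention. To see this, move the origin to a point of $L_a$, so that $\dot v_a=0$ and only the complex length varies.

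\begin{defn}
A structure $M_0\in\defm$ is \emph{infinitesimally rigid} if every cocycle with $\dot\lambda(c)=0$ is a coboundary.
\end{defn}

The condition $\dot\lambda(c)=0$ says that the coefficient is fixed to first order. Hodgson and Kerckhoff proved that $M_0$ is infinitesimally rigid if it is a cone-manifold with cone angle at most $2\pi$ \cite{HK1}, or if its tube radius is at least $\operatorname{arctanh}(1/\sqrt3)$ \cite[Theorem 1.4 and its proof]{HK2}.

\begin{prop}
\label{P:cup}
Let $M_0\in\defm$ have holonomy $\rho$, coefficient $c$ and invariant $p$. Let $\rho'$ be an admissible representation with invariant $p$ and complex length $\lambda'$.
\begin{enumerate}
\item Every infinitesimal deformation of $\rho$ with $\dot p=0$ has $\dot\lambda(c)=0$.
\item $\re\lambda'(c)=0$.
\item If $M_0$ is a Dehn filling along $\mu$ then $\rho'(\mu)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
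We extend the peripheral holonomy over a neighbourhood of the cells of rank $1$, and evaluate cup products on the boundary of that neighbourhood.

\emph{The neighbourhood.} The cells of rank $1$, including the ideal vertex, form a subcomplex $Z$ of $K$. Let $W\subseteq M$ be the set of points at which the corners with barycentric coordinate at least $1/5$ span a cell of rank $1$. Together with the ideal vertex, $W$ is an open neighbourhood of $Z$. Its preimage in $\wt M$ is covered by open sets $W_a$, where $W_a$ is defined by requiring some corner at $a$ to have coordinate greater than $1/5$. Whenever several $W_a$ have a common point, the corresponding vertices belong to one cell of rank $1$.

Let $S\subset W$ be the boundary of a small regular neighbourhood of $Z$. This is a closed oriented surface, homologous in $W$ to a cusp torus $T$ near the ideal vertex. Let $S_2$ and $S_3$ be the parts of $S$ lying in open cells of rank $2$ and $3$ respectively. Then $S_2$ is a compact subpolyhedron and $S_3=S\setminus S_2$.

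The signs $\ip{v_a}{v_b}$ on the overlaps $W_a\cap W_b$ define a $\{\pm1\}$-local system on $W$ which is trivial on $T$. All classes of degree one below have coefficients twisted by it, so the product of two such classes is untwisted. Everything defined so far depends only on $p$.

\emph{The classes $\omega$ and $\tau$.} Let $E_a$ be the unit normal bundle of the line $v_a$. The group $\C^*$ acts simply transitively on $E_a$, with $e^z$ acting as the screw motion of complex length $z$. If $a$ and $b$ lie in a cell of rank $1$, a unique unipotent isometry fixes a common endpoint and takes the line $v_a$ to the line $v_b$. (It is the identity if the lines coincide.) These isometries satisfy the cocycle condition, since with the common endpoint at $\infty$ they are horizontal translations. They take $v_a$ to $\ip{v_a}{v_b}v_b$. So the products $W_a\times E_a$ glue equivariantly to give a flat bundle over $W$, with a class $\omega\in H^1(W;\C^*)$ which restricts to $e^\lambda$ on $T$. The class $\tau=\log|\omega|$ belongs to the flat bundle whose fibres are the lines themselves. Define $\omega'$ and $\tau'$ from $\rho'$ in the same way.

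Over $S_2$ the bundle of lines has a flat section. Indeed, at a point of a rank $2$ cell all the relevant lines $v_a$ coincide, by Lemma \ref{L:rank}(2), and we take the foot of the common perpendicular of the cell. This is locally constant on $S_2$ because incident cells of rank $2$ span the same plane. The section lifts $\tau|_S$ to a class $\hat\tau\in H^1(S,S_2;\R)=H^1_c(S_3;\R)$. Hence for every real or complex class $\eta$ of degree one on $W$,
\begin{equation}
\label{E:cup}
\int_T\tau\smile\eta=\int_{S}\tau\smile\eta=\int_{S_3}\hat\tau\smile\eta .
\end{equation}
The left side vanishes if and only if $\eta(c)=0$, since $\tau|_T$ has kernel $\R c$.

\emph{Proof of (1).} By Lemma \ref{L:flex}(2), the products $W_a\times L_a$ glue equivariantly to a flat bundle of affine lines over $W$. Its class $\eta$ restricts to $\pm i\dot\lambda$ on $T$. The common points given by Lemma \ref{L:flex}(1) form a flat section over $S_3$. So $\eta|_{S_3}=0$, and \eqref{E:cup} gives $\dot\lambda(c)=0$.

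\emph{Proof of (2).} For a cell of rank $3$, write the map of Lemma \ref{L:rank}(4) as $\pm h$ with $h\in\isom$. By uniqueness, $h$ is locally constant on the preimage of $S_3$, and translating the cell by $\gamma$ replaces $h$ by $\rho'(\gamma)h\rho(\gamma)^{-1}$. So $h$ identifies the flat bundles of $\rho$ and $\rho'$ over $S_3$, preserving or inverting the $\C^*$-action according to the sign. Near $S_2$ it matches the feet of the common perpendiculars. Thus on each component of $S_3$ we have
\begin{equation}
\label{E:pm}
\omega'=\omega^{\pm1}\quad\text{and}\quad\hat\tau'=\pm\hat\tau .
\end{equation}
Since $\hat\tau\smile\hat\tau=0$, equation \eqref{E:cup} with $\eta=\tau'$ gives $\tau'(c)=0$.

\emph{Proof of (3).} Here the $v_a$ are lifts of the oriented core geodesic, and $\rho(\Gamma)$ is discrete and torsion-free. So two of them with a common endpoint are equal as oriented lines. The sign system is therefore trivial, the gluing maps for $\rho$ are identities, and the holonomy of a loop in $W$ is a power of the holonomy of the core. Thus $\omega=q^k$ for some $k\in H^1(W;\Z)$, where $q$ is the exponential of the complex length of the core. The restriction $k|_T$ is Poincar\'e dual to $\pm\mu$.

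As $\tau=k\log|q|$ vanishes on $S_2$, so does $k$, and $k|_S$ lifts to a class $\hat k\in H^1_c(S_3;\Z)$. On each component of $S_3$ the integer $\int\hat k\smile k=\int\hat k\smile\hat k$ is zero. So by \eqref{E:pm} the $\C^*$-valued class $\hat k\smile\omega'$ evaluates to $1$ on each component. As in \eqref{E:cup}, it follows that $k\smile\omega'$ evaluates to $1$ on $T$, that is, $\omega'(\mu)=1$. Hence the screw motion $\rho'(\mu)$ is trivial.
\end{proof}

\section{Recovering hyperbolic structures from ortholengths}
\label{S:Param}

Fix $M_0\in\defm$, with $\rho$, $\dev$, $N$ and $s$ as above. Let $Q$ be the compact manifold obtained from $M$ by deleting $\{s<\varepsilon\}$, and let $\wt Q\subset\wt M$ be its preimage, which is connected. For a line $l$ in $\hyp$ put
\[
r_l(x)=d(\dev(x),l).
\]
The lines at a face of rank $2$ are all perpendicular to one line $l$. The first lemma will show that a surface built from such faces has only one side which gets far from $l$. It is modelled on the familiar Morse theory of a distance function on the complement of a family of disjoint lines in $\hyp$. Here $\rho$ need not be discrete and $r_l$ is not proper, so we argue directly.

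\begin{lemma}
\label{L:conn}
For every line $l$ and every $B>0$, the set $\Omega(l,B)=\{x\in\wt Q\mid r_l(x)>B\}$ is non-empty and path-connected.
\end{lemma}

\begin{proof}
We use the metric of $M_0$ and write $r=r_l$. Choose a smooth function $\phi(s)\in[0,1]$ equal to $1$ for $s\le\varepsilon$ and to $0$ for $s\geq2\varepsilon$, and extend it by zero outside $N$. On $\{r>0\}$ consider the vector field
\[
w=\nabla r+\phi\nabla s .
\]
If $\theta$ is the angle between the unit vectors $\nabla r$ and $\nabla s$, then
\begin{equation}
\label{E:flow}
\begin{gathered}
w(r)=1+\phi\cos\theta\geq\tfrac12|w|^2,\\
w(r+s)=(1+\phi)(1+\cos\theta)\geq\tfrac12|\nabla(r+s)|^2 .
\end{gathered}
\end{equation}
Also $w(s)=1+\cos\theta\geq0$ where $s\le\varepsilon$. So the forward flow $\Phi_t$ of $w$ preserves $\wt Q\cap\{r>0\}$ and does not decrease $r$. It exists there for all $t\geq0$, because $|w|\le2$ and $Q$ is compact.

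Let $J$ be the set of points over $N$ at which $r>0$ and $\nabla(r+s)=0$. A point of $J\cap\wt N_a$ develops into the shortest segment between $l$ and $v_a$, so $J$ lies in a countable union of geodesic arcs. We claim that a trajectory $x(t)$ in $\wt Q$ on which $r$ is bounded lies in $J$ for all large $t$.

On such a trajectory $\int_0^\infty w(r)\,dt<\infty$. Outside $\{s<2\varepsilon\}$ we have $w(r)=|w|=1$, so the total time spent there is finite. To get from $\{s<2\varepsilon\}$ to $\{s=3\varepsilon\}$ takes time at least $\varepsilon$. Hence the trajectory eventually stays in one $\wt N_a$. There $r+s=f\circ\dev$, where $f=d(\cdot,l)+d(\cdot,v_a)$ is convex on $\hyp$. Put $z(t)=\dev x(t)$. Since $r+s$ is bounded, \eqref{E:flow} shows that
\[
\int^\infty|\nabla f(z(t))|^2\,dt<\infty .
\]
Suppose that $\nabla f(z(t_0))\neq0$ at some time $t_0$ after the trajectory has settled in $\wt N_a$. Choose $y\in\hyp$ with $\delta=f(z(t_0))-f(y)>0$. As $f(z(t))$ is non-decreasing, convexity gives
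\[
|\nabla f(z(t))|\;d(z(t),y)\geq f(z(t))-f(y)\geq\delta\qquad(t\geq t_0).
\]
But $\int_0^\infty|w|^2dt<\infty$ by \eqref{E:flow}, so $d(z(t),y)=O(\sqrt t)$ by the Cauchy--Schwarz inequality. Then $|\nabla f(z(t))|^2$ is at least a positive multiple of $1/t$, which is not integrable. This proves the claim.

Call a point of $\wt Q$ \emph{good} if $r>0$ there and $r\to\infty$ along its trajectory. By the claim, the other points lie in $\{r=0\}\cup\bigcup_{m\in\mathbb N}\Phi_m^{-1}(J)$, and hence in a countable union of smooth arcs. So good points are dense, and $\Omega(l,B)$ is non-empty.

Given two points of $\Omega(l,B)$, move them slightly to good points in the interior of $\wt Q$. By general position in dimension three, they are joined by a path $\alpha$ of good points. The functions $r\circ\Phi_t\circ\alpha$ increase pointwise to infinity, so by compactness $\Phi_t\circ\alpha$ lies in $\Omega(l,B)$ for some $t$. The trajectories of the two endpoints also stay in $\Omega(l,B)$, and they complete the required path.
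\end{proof}

We also need the following standard fact.

\begin{lemma}
\label{L:irr}
If $H$ has finite index in $\Gamma$ then $\rho(H)$ acts irreducibly on $V$.
\end{lemma}

\begin{proof}
Otherwise, taking an orthogonal complement if necessary, $\rho(H)$ preserves a one-dimensional subspace. So it preserves a line $l$ of $\hyp$ or fixes a point $\zeta\in\sinf$. In the first case $r_l$ is bounded on $\wt Q$, contrary to Lemma \ref{L:conn}. In the second case the unit vector field pointing away from $\zeta$ descends to the finite cover $\wt M/H$, and has divergence $2$. Twice the volume of the compact part of $\wt M/H$ bounded by $\{s=\delta\}$ is then at most the area of $\{s=\delta\}$. This is impossible, since that area tends to $0$ with $\delta$.
\end{proof}

\begin{defn}
A \emph{cluster} is an equivalence class of tetrahedra of $\wt K$ under the relation generated by sharing a face of rank $3$.
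\end{defn}

\begin{lemma}
\label{L:cluster}
Suppose that $p_i\neq\pm1$ for every essential edge $e_i$. Then there is a cluster of tetrahedra of rank $3$ whose stabiliser has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
In this proof, distances and convex hulls in $\wt M$ refer to the \emph{complete} hyperbolic metric, for which the vertices of $\wt K$ are the parabolic fixed points. The functions $r_l$ still come from $M_0$. Chains have coefficients in $\Z/2$ and may be infinite.

\emph{Splitting the fundamental cycle.} For a cell $\sigma$ of $\wt K$ of positive dimension, let $[\sigma]$ be the straight ideal simplex on its vertices if these are distinct, and $0$ otherwise. This commutes with taking the boundary of a face or a tetrahedron. The non-zero $[\sigma]$ form a locally finite family, since there are finitely many orbits and all vertices are parabolic. Each has compact intersection with $\wt Q$.

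Call $[F]\neq0$ a \emph{flat triangle} if the face $F$ has rank less than $3$. Its edges are essential, so by hypothesis any two of its vectors span the same non-degenerate plane. Divide the flat triangles into \emph{sheets}, the classes of the relation generated by having two vertices in common. All triangles of a sheet $R$ then have the same common perpendicular $l_R$. There are finitely many orbits of flat triangles, so there is one constant $B>0$ such that every sheet $R$ is disjoint from $\Omega_R=\Omega(l_R,B)$.

For a cluster $A$ put $z_A=\sum_{\Delta\in A}[\Delta]$. Faces of rank $3$ cancel in $\partial z_A$, so
\[
\partial z_A=\sum_R y_{A,R},
\]
where $y_{A,R}$ is a sum of triangles of the sheet $R$. Different sheets have no edge in common, so each $y_{A,R}$ is a cycle. Every face of $\wt K$ occurs twice in the boundaries of tetrahedra, so $\sum_Ay_{A,R}=0$ for each $R$.

\emph{Closing up the pieces.} Since $\wt M$ is simply connected, there is a $\Z/2$-valued function $u_{A,R}$ on the complement of $y_{A,R}$ whose change along a path is the intersection number of the path with $y_{A,R}$. By Lemma \ref{L:conn} it is constant on $\Omega_R$, and we normalise it to vanish there.

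There is a constant $D$ such that every point of $\wt Q$ is within distance $D$ of every $\Omega(l,B)$. Indeed, for each $x\in\wt Q$ the set of lines $l$ with $r_l(x)\le B$ is compact, and by Lemma \ref{L:conn} these sets have empty intersection. So some finite subset of $\wt Q$ meets every $\Omega(l,B)$. The same holds for all its translates, and $\Gamma$ acts cocompactly on $\wt Q$. It follows that
\begin{equation}
\label{E:near}
u_{A,R}(x)=0\quad\text{if $x\in\wt Q$ is at distance more than $D$ from $y_{A,R}$.}
\end{equation}
In particular, only finitely many $u_{A,R}$ are non-zero on any compact subset of $\wt Q$.

\emph{The degree of a cluster.} Let $x\in\wt Q$ lie on no straightened face, and let $d_A(x)\in\Z/2$ count the $\Delta\in A$ with $x\in[\Delta]$. The sum
\[
\deg A=d_A(x)+\sum_Ru_{A,R}(x)
\]
is independent of $x$, because along a path in $\wt Q$ both terms change by the intersection number with $\partial z_A$. For fixed $R$, the function $\sum_Au_{A,R}$ does not change along such paths and vanishes on $\Omega_R$, so it is zero. Also $\sum_Ad_A(x)=1$, since straightening an ideal triangulation in the complete structure is a map of degree one \cite[\S3]{Fra}. Hence $\sum_A\deg A=1$, and some cluster $A$ has $\deg A=1$.

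By \eqref{E:near}, every point $x$ as above is within distance $D$ of a non-zero $[\Delta]$ with $\Delta\in A$. Fix $x$ and apply this to the points $\gamma^{-1}x$. We find that every cluster $\gamma A$ contains one of the finitely many tetrahedra $\Delta$ for which $[\Delta]$ is non-zero and within distance $D$ of $x$. Distinct clusters are disjoint, so $A$ has a finite orbit. Finally, $\Gamma$ acts freely on tetrahedra, so $A$ contains more than one tetrahedron, and therefore all of them have rank $3$.
\end{proof}

We can now prove the main theorems.

\begin{theorem}
\label{T:global}
Let $K$ be any ideal triangulation of $M$, and let $M_0\in\defm$ have holonomy $\rho$ and ortholength invariant $p$. Suppose that either
\begin{enumerate}
\item[(a)] $M_0$ is a Dehn filling, or
\item[(b)] $p_i\neq\pm1$ for every essential edge $e_i$.
\end{enumerate}
Then every admissible representation $\rho'$ with $\orth_K(\rho')=p$ is conjugate to $\rho$. In particular, $\orth_K$ is a complete invariant of the hyperbolic Dehn fillings of $M$.
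\end{theorem}

\begin{proof}
(a) By Proposition \ref{P:cup}(3), $\rho'$ factors through $\pi_1\overline M$. By Proposition \ref{P:vol}, $\vol(\rho')=\vol(\rho)$. A representation which factors through a filling has the same volume whether this is computed on $M$ or on the filling \cite[\S2.5]{Dun}. So $\rho'$ gives a representation of $\pi_1\overline M$ of volume $\vol(\overline M)$. By the volume rigidity theorem of Gromov, Thurston and Goldman \cite[\S6]{Dun}, such a representation is discrete and faithful. By Mostow rigidity it is conjugate to $\rho$ by an isometry, which preserves orientation because the signed volumes agree. The filling curve, the manifold $\overline M$ and its core geodesic are all recovered from $\rho$, which gives the last sentence of the theorem.

(b) Let $A$ be the cluster of Lemma \ref{L:cluster}, and let $H$ be a normal subgroup of finite index in $\Gamma$ which preserves $A$. Let $v'_a$ be the lines of $\rho'$. Each tetrahedron of $A$ determines a unique $g\in\mathrm O(V)$ with $gv_a=v'_a$ at its corners. Tetrahedra sharing a face of rank $3$ determine the same $g$, so one $g$ serves for all of $A$. For $\gamma\in H$ and a vertex $a$ of $A$,
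\[
g\rho(\gamma)v_a=v'_{\gamma a}=\rho'(\gamma)gv_a .
\]
These $v_a$ span $V$, and one of $\pm g$ lies in $\isom$. So after conjugating $\rho'$ we have $\rho'=\rho$ on $H$. As $H$ is normal, $\rho(\gamma)^{-1}\rho'(\gamma)$ commutes with $\rho(H)$ for every $\gamma\in\Gamma$. By Lemma \ref{L:irr} and Schur's lemma it is a scalar in $\mathrm{SO}(V)$, hence the identity.
\end{proof}

\begin{theorem}
\label{T:local}
Let $K$ be any ideal triangulation of $M$, and let $M_0\in\defm$ have holonomy character $\chi$ and ortholength invariant $p$. Suppose that either
\begin{enumerate}
\item[(a)] $M_0$ is infinitesimally rigid, or
\item[(b)] $p_i\neq\pm1$ for every essential edge $e_i$.
\end{enumerate}
Then the derivative of $\orth_K$ is injective on the Zariski tangent space of $X(M)$ at $\chi$. Hence $\orth_K$ restricts to a holomorphic embedding of a neighbourhood of $\chi$ into $\mathcal P(K)$.
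\end{theorem}

\begin{proof}
By Lemma \ref{L:irr}, $\rho$ is irreducible and has trivial centraliser. So near $\chi$ the variety $X(M)$ is a slice for the conjugation action, and its tangent space is a subspace of $H^1(\Gamma;V)$ (see \cite{JM}). It is therefore enough to show that a cocycle $\xi$ with $\dot p=0$ is a coboundary. In case (a) this follows at once from Proposition \ref{P:cup}(1).

In case (b), take $A$ and $H$ as in the previous proof. By Lemma \ref{L:flex}(1), the lines $L_a$ of each tetrahedron of $A$ have a unique common point. Tetrahedra sharing a face of rank $3$ give the same point, so we obtain one point $x\in V$, and it is fixed by the affine action of $H$. It is the only such point, because $\rho(H)$ fixes no non-zero vector. Since $H$ is normal, all of $\Gamma$ fixes $x$, and $\xi$ is a coboundary.

Finally, a holomorphic map of analytic spaces which is injective on the Zariski tangent space at a point is an embedding near that point.
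\end{proof}

Condition (b) holds for every $K$ when $\rho$ is faithful. Indeed, if $a\neq b$ and $\ip{v_a}{v_b}=\pm1$, then the non-solvable group generated by $P_a$ and $P_b$ has image fixing a point of $\sinf$.

Let $X_0$ be the \emph{canonical component} of $X(M)$, the one containing the character $\chi_\infty$ of the complete structure. By Thurston \cite[Chapter 5]{Th}, $X_0$ is a curve, and the holonomy characters of structures in $\defm$ form an open subset of $X(M)$ which contains a punctured neighbourhood of $\chi_\infty$.

\begin{cor}
\label{C:canonical}
Let $K$ be any ideal triangulation of $M$.
\begin{enumerate}
\item At all but finitely many points of $X_0$, condition (b) holds and every face of $\wt K$ with distinct vertices has rank $3$.
\item $\orth_K$ maps $X_0$ birationally onto a curve in $\mathcal P(K)$. If all edges are essential, this curve is an irreducible component of $\mathcal P(K)$.
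\item If $\chi\in X_0$ is the holonomy character of any structure in $\defm$, then $\orth_K$ is injective on a neighbourhood of $\chi$ in $X_0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Choose a non-trivial $\gamma_a\in P_a$. For $\rho$ near the complete holonomy, let $m_a\in V$ be the traceless part of a continuously chosen matrix for $\rho(\gamma_a)$. If $\rho$ is admissible then $m_a$ is a non-zero multiple of $v_a$. At the complete structure the $m_a$ are non-zero null vectors, with distinct directions for distinct vertices. A plane in $V$ contains at most two null directions. So any two of these vectors have non-zero product, and any three are independent. Hence faces with distinct vertices have rank $3$ near $\chi_\infty$, and for $a\neq b$
\[
\ip{v_a}{v_b}^2=\frac{\ip{m_a}{m_b}^2}{\ip{m_a}{m_a}\ip{m_b}{m_b}}
\]
tends to infinity at $\chi_\infty$. Both conditions are Zariski open, so each fails at only finitely many points of the curve $X_0$.

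(2) By (1) and Theorem \ref{T:global}, infinitely many fibres of $\orth_K|X_0$ are single points, so the map has degree one onto its image. If all edges are essential then (1) gives a value outside $\mathcal S\cup\mathcal T$. In that case \cite[Theorem 17]{Dow} says that the image is dense in a component of $\mathcal P(K)$.

(3) Choose a neighbourhood of $\chi$ in $X_0$ consisting of holonomy characters, in which (b) holds except possibly at $\chi$. Of any two distinct points in it, one satisfies (b), so Theorem \ref{T:global} shows that their invariants differ.
\end{proof}

There is also an explicit region on which the invariant is injective for every $K$. Call a structure with coefficient $c$ \emph{radial} if it is reached from the complete structure by a path of infinitesimally rigid structures with coefficients $c/t$, $0<t\le1$. By \cite[Theorem 1.1 and its proof]{HK2}, every $c$ which has length greater than $7.5832$ on the cusp torus of area $1$ is the coefficient of a radial structure.

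\begin{cor}
For any $K$, radial structures with the same ortholength invariant have the same holonomy character.
\end{cor}

\begin{proof}
By Proposition \ref{P:cup}(2) the coefficients are proportional, so we may write them as $c$ and $c/t_0$ with $0<t_0\le1$. The coefficient is a local coordinate near the complete structure and near each infinitesimally rigid structure. So the second path of characters is an initial segment of the first. Along the first path $\lambda(c)=2\pi it$. Hodgson's form of the Schl\"afli formula \cite{Hod} (see also \cite[\S2]{Dun}) gives $d\vol/dt=\pm\pi\re\lambda(c^*)$, where $c^*$ has intersection number $1$ with $c$. This never vanishes, so Proposition \ref{P:vol} forces $t_0=1$.
\end{proof}

The last corollary is an analogue for closed manifolds of the description by Neumann and Tsvietkova \cite{NT} of the invariant trace field of a cusped manifold in terms of intercusp geodesics.

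\begin{cor}
If $p$ is the ortholength invariant of a Dehn filling $\overline M$ with respect to any $K$, then $\mathbb Q(p_1,\dots,p_n)$ is the invariant trace field $\mathbb Q(\tr^2\rho(\gamma):\gamma\in\Gamma)$ of $\overline M$.
\end{cor}

\begin{proof}
Applying a field automorphism $\psi$ of $\C$ to matrix entries gives an admissible representation $\rho^\psi$ with invariant $\psi(p)$. By Theorem \ref{T:global}, $\psi$ fixes $p$ if and only if $\rho^\psi$ is conjugate to $\rho$. This holds if and only if $\psi$ fixes every $\tr^2\rho(\gamma)$. Indeed, $\tr^2\rho-1$ is the character of the irreducible representation on $V$, and an isomorphism between two such representations can be rescaled to lie in $\mathrm{SO}(V)$. Two countable subfields of $\C$ which are fixed by the same automorphisms are equal.
\end{proof}

\section{Examples}
\label{S:Eg}

We exhibit a Dehn filling whose invariant lies in the sets excluded in \cite{Dow}, for triangulations in which every edge is essential.

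Let $M$ be the $4$-fold cyclic cover of the figure-8 knot complement, which has one cusp, and let $K$ be the lift of Thurston's triangulation with two tetrahedra. Let $m$ be a meridian in the knot group, fixing the vertex $a$. The figure-8 cone-manifolds with angle less than $2\pi/3$ form a path of hyperbolic structures starting at the complete one \cite{HLM}. The one with angle $\pi/2$ lifts to a Dehn filling of $M$ along $m^4$, whose character $\chi$ lies on $X_0$. Its holonomy extends to the knot group, with $\rho(m)$ a quarter-turn about $v_a$.

The meridian is a single edge of the cusp triangulation of the knot complement \cite[Chapter 4]{Th}. So $\wt K$ has faces $F_j=m^jF_0$ with vertices $a,b_j,b_{j+1}$, where $b_j=m^jb_0$, and consecutive faces share an edge. The faces $F_0,\dots,F_3$ are distinct in $K$.

Recall the $0$--$2$ move on distinct faces $wxy$ and $wxz$ with a common edge $wx$. It opens up these faces and inserts two tetrahedra with vertices $w,x,y,z$, glued to each other along $wyz$ and $xyz$. The edge $wx$ is doubled and a new edge $yz$ appears.

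\medskip\noindent\textbf{A Dehn filling in $\mathcal S$.} Perform the move on $F_0,F_1$ and on $F_2,F_3$ to get $K'$. All edges are still essential, and $K'$ has new faces $ab_0b_2$ and $ab_2b_4$. Since $\rho(m^2)$ is the half-turn about $v_a$,
\[
v_{b_j}+v_{b_{j+2}}=2\ip{v_a}{v_{b_j}}\,v_a .
\]
So both faces have zero Gram determinant, and $\orth_{K'}(\chi)\in\mathcal S$.

\medskip\noindent\textbf{A Dehn filling in $\mathcal T$.} A further move on these two faces creates an essential edge $b_0b_4$. Its parameter is $1$, because $\rho(m^4)=1$. So case (a) of Theorems \ref{T:global} and \ref{T:local} is not contained in case (b).

\medskip\noindent\textbf{The image need not be open.} Return to $K'$, and perform the move on the faces $ab_0b_1$ and $ab_0b_2$ of one of its new tetrahedra to get $K''$. For $\chi'\in X_0$ near $\chi$, give the old edges, including both copies of the doubled edge, their values under $\orth_{K'}(\chi')$. Give the new edge a value $y$. The equations of the old tetrahedra hold. By Jacobi's determinant identity, those of the two new tetrahedra both take the form
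\[
\big((1-\ip{v_a}{v_{b_0}}^2)\,y-C\big)^2=D_1D_2 .
\]
Here $D_1$ and $D_2$ are the Gram determinants of the two faces, and $C$ is a polynomial in the old parameters. The coefficient of $y$ is non-zero at $\chi$. Indeed, by \cite[\S5]{Dow} an original edge has parameter $\pm1$ on the canonical curve of the knot only where $\tr^2\rho(m)=5$, whereas here $\tr^2\rho(m)=2$.

The product $D_1D_2$ vanishes at $\chi$, and by Corollary \ref{C:canonical}(1) it does not vanish at nearby points of $X_0$. So each $\chi'\neq\chi$ near $\chi$ gives two points of $\mathcal P(K'')$, and both tend to $\orth_{K''}(\chi)$ as $\chi'\to\chi$. By Theorem \ref{T:local} for $K'$, only one of them is the image of a character near $\chi$. Thus the embedding in Theorem \ref{T:local} need not be onto a neighbourhood in the ortholength space.

\section{Remaining questions}
\label{S:Conc}

For Dehn fillings, Theorems \ref{T:global} and \ref{T:local} have no exceptions. For general structures the following is left open.

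\begin{problem}
Do the conclusions of Theorems \ref{T:global} and \ref{T:local} hold for every $M_0\in\defm$ and every $K$?
\end{problem}

A counterexample would have an essential edge with $p_i=\pm1$, and hence unfaithful holonomy. For Theorem \ref{T:local} it would also have to be infinitesimally flexible with its Dehn surgery coefficient fixed. For a given $K$, Corollary \ref{C:canonical} leaves only finitely many characters on the canonical component undecided, and $\orth_K|X_0$ is locally injective at these too. Our arguments do not address \cite[Conjecture 20]{Dow}, on the boundary of $\defm$.

\begin{thebibliography}{99}

\bibitem{CJT} J. Cruickshank, B. Jackson and S. Tanigawa, \emph{Global rigidity of triangulated manifolds}, arXiv:2204.02503.

\bibitem{Dow} J. G. Dowty, \emph{A new invariant on hyperbolic Dehn surgery space}, Algebr. Geom. Topol. 2 (2002), 465--497.

\bibitem{Dun} N. M. Dunfield, \emph{Cyclic surgery, degrees of maps of character curves, and volume rigidity for hyperbolic manifolds}, Invent. Math. 136 (1999), 623--657.

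\bibitem{Fen} W. Fenchel, \emph{Elementary geometry in hyperbolic space}, de Gruyter, 1989.

\bibitem{Fog} A. L. Fogelsanger, \emph{The generic rigidity of minimal cycles}, PhD thesis, Cornell University, 1988.

\bibitem{Fra} S. Francaviglia, \emph{Hyperbolic volume of representations of fundamental groups of cusped $3$-manifolds}, Int. Math. Res. Not. (2004), 425--459; arXiv:math/0305275.

\bibitem{HLM} H. M. Hilden, M. T. Lozano and J. M. Montesinos-Amilibia, \emph{On a remarkable polyhedron geometrizing the figure eight knot cone manifolds}, J. Math. Sci. Univ. Tokyo 2 (1995), 501--561.

\bibitem{Hod} C. D. Hodgson, \emph{Degeneration and regeneration of geometric structures on three-manifolds}, PhD thesis, Princeton University, 1986.

\bibitem{HK1} C. D. Hodgson and S. P. Kerckhoff, \emph{Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery}, J. Differential Geom. 48 (1998), 1--59.

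\bibitem{HK2} C. D. Hodgson and S. P. Kerckhoff, \emph{The shape of hyperbolic Dehn surgery space}, Geom. Topol. 12 (2008), 1033--1090.

\bibitem{JM} D. Johnson and J. J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in: Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987, 48--106.

\bibitem{NT} W. D. Neumann and A. Tsvietkova, \emph{Intercusp geodesics and the invariant trace field of hyperbolic $3$-manifolds}, arXiv:1402.5582.

\bibitem{ST} H. Segerman and S. Tillmann, \emph{Pseudo-developing maps for ideal triangulations I: essential edges and generalised hyperbolic gluing equations}, arXiv:1107.1030.

\bibitem{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem{WY} K. H. Wong and T. Yang, \emph{Adjoint twisted Reidemeister torsion and Gram matrices}, arXiv:2103.04254.

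\end{thebibliography}

\end{document}
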